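\documentclass[11pt,a4paper]{article}

\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{claim}[thm]{Claim}
\numberwithin{equation}{section}

\def\hf{\mathcal{F}}
\def\hc{\mathcal{C}}
\def\hd{\mathcal{D}}
\def\hk{\mathcal{K}}
\def\hl{\mathcal{L}}
\def\hht{\mathcal{T}}

\title{\bf\Large A short proof of stability for\\ Helly-type and triangle-free families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A family $\hf\subset\binom{[n]}{k}$ is Helly if any collection of pairwise intersecting edges of $\hf$ has a common vertex, and it is non-trivial if no vertex lies in all of its edges. Frankl and Wang recently proved that for $n\geq 2k\geq 10$ a non-trivial Helly family has at most $\binom{n-2}{k-2}+\binom{n-k-1}{k-1}+1$ edges, a bound obtained by Tuza for large $n$.

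We give a short proof, which covers $k=4$ as well. After the deletion of at most $\binom{n-k-1}{k-1}+1$ edges, the skew Bollob\'as inequality bounds the number of the remaining ones by $\binom{n-2}{k-2}$. We also shorten the proof of the companion theorem of Frankl and Wang on triangle-free families.
\end{abstract}

\section{Introduction}

Write $[n]=\{1,\ldots,n\}$. A {\it $k$-graph} is a family $\hf\subset\binom{[n]}{k}$ of $k$-element subsets of $[n]$, called edges. It is {\it intersecting} if no two edges are disjoint. It is a {\it star} if some vertex belongs to every edge, and {\it non-trivial} otherwise. Two classical theorems describe the largest intersecting $k$-graphs.

\begin{thm}[Erd\H{o}s, Ko and Rado \cite{EKR}]\label{thm-ekr}
For $n\geq 2k$, an intersecting family $\hf\subset\binom{[n]}{k}$ has at most $\binom{n-1}{k-1}$ edges.
\end{thm}

\begin{thm}[Hilton and Milner \cite{HM}]\label{thm-hm}
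For $n>2k$, a non-trivial intersecting family $\hf\subset\binom{[n]}{k}$ has at most $\binom{n-1}{k-1}-\binom{n-k-1}{k-1}+1$ edges.
\end{thm}

We are concerned with the analogues of Theorem \ref{thm-hm} for two other classes of $k$-graphs.

\begin{defn}
A $k$-graph is {\it Helly} (or of {\it Helly-type}) if each of its intersecting subfamilies is a star. It is {\it triangle-free} if any three pairwise intersecting edges have a common vertex.
\end{defn}

Bollob\'as and Duchet \cite{BD} proved that for $k\geq3$ a Helly $k$-graph has at most $\binom{n-1}{k-1}$ edges. Erd\H{o}s conjectured the same bound for triangle-free $k$-graphs with $k\geq 3$ and $n\geq 3k/2$. After work of Frankl \cite{F76,F81}, this was settled by Mubayi and Verstra\"ete \cite{MV}. In both cases the bound is attained by a star. The following family is a large non-trivial one.

\begin{example}[\cite{Tuza}]
Fix a $k$-set $T_0\subset[n]$ with $1\notin T_0$ and $2\in T_0$. Let $\hht(n,k)$ consist of $T_0$ and of all $k$-sets through $1$ that either contain $2$ or avoid $T_0$. This family is Helly, and for $n\geq 2k$ it is non-trivial.
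\end{example}

Tuza \cite{Tuza} showed that $\hht(n,k)$ is the largest non-trivial Helly family when $n>n_0(k)$. Cambie and Salia \cite{CS} did so for $n=2k$, and Frankl and Wang \cite[Theorem 1.9]{FW} proved the bound for all $n\geq 2k\geq 10$. Our main purpose is to give a short proof of their theorem. The argument also applies to $k=4$.

\begin{thm}\label{thm-main}
Let $n\geq 2k\geq 8$. Every non-trivial Helly family $\hf\subset\binom{[n]}{k}$ satisfies
\begin{align}\label{ineq-main}
|\hf|\leq|\hht(n,k)|=\binom{n-2}{k-2}+\binom{n-k-1}{k-1}+1.
\end{align}
\end{thm}

By a separate argument we also reprove the second theorem of \cite{FW}.

\begin{thm}[{\cite[Theorem 1.10]{FW}}]\label{thm-tri}
Let $k\geq 7$ and $n\geq 12k^2$. Every non-trivial triangle-free family $\hf\subset\binom{[n]}{k}$ satisfies \eqref{ineq-main}.
\end{thm}

In \cite{FW} the Helly theorem is proved by induction on $n$, starting from the theorem of Cambie and Salia. The induction step combines several binomial estimates with a case analysis of the edges that avoid a suitable vertex. We need none of these ingredients. Instead, we split the family into two parts that account for the terms of \eqref{ineq-main} separately. The first term comes from the skew form of Bollob\'as' set-pair inequality.

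\begin{thm}[Frankl \cite{F82}, Kalai \cite{K}]\label{thm-skew}
Let $X_1,\ldots,X_m$ be $a$-sets and $Y_1,\ldots,Y_m$ be $b$-sets such that $X_i\cap Y_i=\emptyset$ for all $i$ and $X_i\cap Y_j\neq\emptyset$ for all $i<j$. Then $m\leq\binom{a+b}{a}$.
\end{thm}

The other two terms come from the following lemma.

\begin{lem}\label{lem-key}
Let $k\geq4$ and let $\hf\subset\binom{[n]}{k}$ be a Helly family with two disjoint edges. One can delete at most $\binom{n-k-1}{k-1}+1$ edges and order the remaining ones so that each of them has a $(k-2)$-subset contained in no later edge.
\end{lem}

Let us fix some notation. We abbreviate $F\setminus\{x\}$ to $F-x$ and $F\cup\{x\}$ to $F+x$, and we put
\[
\hf(x)=\{F-x\colon x\in F\in\hf\},\qquad \hf(\bar x)=\{F\in\hf\colon x\notin F\}.
\]
A subset of an edge is {\it unique} if no other edge contains it.

The proof of Lemma \ref{lem-key} starts from the observation of Bollob\'as and Duchet \cite{BD} that each edge of a Helly family has a unique $(k-1)$-subset. We go one step further and show that each edge has either a unique $(k-2)$-subset or a distinguished vertex, its center. A dichotomy of this kind is familiar from the delta-system method of Frankl and F\"uredi \cite{FF}, where it is applied to homogeneous subfamilies for large $n$. The Helly property yields it for every edge and every $n$.

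\section{Proof of Theorem \ref{thm-main} and preliminaries}

\begin{proof}[Proof of Theorem \ref{thm-main}]
A non-trivial Helly family is not intersecting, so Lemma \ref{lem-key} applies. Let $F_1,\ldots,F_m$ be the remaining edges in their order, and let $X_i\subset F_i$ be a $(k-2)$-set contained in no later edge. Theorem \ref{thm-skew} with $Y_i=[n]\setminus F_i$ gives $m\leq\binom{n-2}{k-2}$. Adding the deleted edges, we obtain \eqref{ineq-main}.
\end{proof}

To make this proof self-contained, we recall the standard exterior algebra argument for Theorem \ref{thm-skew}, which goes back to Lov\'asz \cite{L}.

\begin{proof}[Proof of Theorem \ref{thm-skew}]
Assign vectors $e_v\in\mathbb{R}^{a+b}$ in general position to the elements $v$, and put $\alpha_i=\bigwedge_{v\in X_i}e_v$ and $\beta_i=\bigwedge_{v\in Y_i}e_v$. Then $\alpha_j\wedge\beta_j\neq0$, while $\alpha_i\wedge\beta_j=0$ for $i<j$. So no $\alpha_j$ lies in the span of its predecessors, and $m\leq\dim\bigwedge^a\mathbb{R}^{a+b}=\binom{a+b}{a}$.
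\end{proof}

From here to the end of Section 3, $\hf$ is a Helly $k$-graph and $k\geq4$. Let $\hc$ be the family of those edges that have no unique $(k-2)$-subset.

\begin{lem}\label{lem-center}
Every $F\in\hc$ has a vertex $c$ with the following property: for each $b\in F-c$ there is an edge $F_b$ with $F_b\cap F=F-b$.
\end{lem}

\begin{proof}
If every $(k-1)$-subset of $F$ lay in a second edge, then these edges and $F$ would form an intersecting family without a common vertex. Hence $S=F-c$ is unique for some $c\in F$.

The edges containing at least $k-2$ vertices of $S$ are pairwise intersecting, because $2(k-2)>k-1$. Thus they have a common vertex $v$, and $v\in F$. For $b\in S$ choose an edge $F_b\neq F$ containing the $(k-2)$-set $S-b$. Then $v\in F_b$, whereas $b\notin F_b$ since $S$ is unique. So $v\neq b$ for all $b\in S$. It follows that $v=c$ and $F_b\cap F=F-b$.
\end{proof}

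For each $F\in\hc$ fix such a vertex $c(F)$, call it the {\it center} of $F$, and put $F^*=F-c(F)$.

\begin{lem}\label{lem-two}
Let $F\in\hc$ and $E\in\hf$.
\begin{itemize}
\item[\rm(i)] If $|E\cap F|\geq2$, then $c(F)\in E$.
\item[\rm(ii)] If $E\in\hc$ and $|E\cap F^*|\geq2$, then $c(E)=c(F)$.
\end{itemize}
\end{lem}

\begin{proof}
Write $c=c(F)$. In (i), the edges $E$, $F$ and $F_b$ $(b\in F^*)$ are pairwise intersecting, and their common vertex can only be $c$.

In (ii), we have $c\in E$ by (i). If $c\neq c(E)$, then Lemma \ref{lem-center} provides an edge $E'$ with $E'\cap E=E-c$. It contains two vertices of $F$ but not $c$, contrary to (i).
\end{proof}

We need two more simple facts. The first is the existence of what \cite{FW} calls a local center.

\begin{fact}\label{fact-local}
For each edge $A$ and each vertex $x$, some $z\in A$ belongs to all edges that contain $x$ and meet $A$.
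\end{fact}

\begin{proof}
Together with $A$, these edges form an intersecting family.
\end{proof}

\begin{fact}\label{fact-glue}
If $a,b\geq r\geq1$, then $\binom{a}{r}+\binom{b}{r}\leq\binom{a+b-(r-1)}{r}$.
\end{fact}

\begin{proof}
An $a$-set and a $b$-set that share exactly $r-1$ elements have no common $r$-subset.
\end{proof}

\section{Proof of Lemma \ref{lem-key}}

Let $A$ and $B$ be disjoint edges, and label the vertices so that $A\cup B=[2k]$. The {\it level} of an edge $F\in\hc$ is the largest element of $F^*$. For $x>2k$ let $\hc(x,c)$ be the set of edges in $\hc$ with level $x$ and center $c$. Whenever it is non-empty, define
\[
N(x,c)=\bigcup_{F\in\hc(x,c)}(F^*-x)\subset[x-1]
\]
and choose an arbitrary vertex $p(x,c)\in N(x,c)$. Let
\[
\hd_x=\bigcup_{c}\,\{F\in\hc(x,c)\colon p(x,c)\notin F\}.
\]
We delete $A$, $B$ and all members of $\hd_{2k+1},\ldots,\hd_n$.

\begin{claim}\label{claim-count}
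$|\hd_x|\leq\binom{x-k-2}{k-2}$ for every $x>2k$.
\end{claim}

\begin{proof}
We may assume that $\hd_x\neq\emptyset$. Let $c_1,\ldots,c_s$ be the centers occurring at level $x$. Put $N_i=N(x,c_i)$ and $N=N_1\cup\ldots\cup N_s$, where $|N_1|\geq\ldots\geq|N_s|$. A deleted edge $F\in\hc(x,c_i)$ is determined by the $(k-2)$-set $F^*-x\subset N_i-p(x,c_i)$. Hence
\begin{align}\label{ineq-sum}
|\hd_x|\leq\sum_{i=1}^s\binom{|N_i|-1}{k-2}.
\end{align}

For $i\neq j$, no edge $E\in\hc(x,c_i)$ meets $N_j$. Otherwise, for some $F\in\hc(x,c_j)$ the set $E\cap F^*$ would contain $x$ and one more vertex, contrary to Lemma \ref{lem-two}(ii). Therefore the sets $N_i$ are pairwise disjoint, and none of the centers $c_i$ lies in $N$.

Next we show that $A\not\subset N$. Take $z\in A$ as in Fact \ref{fact-local}. If $N$ meets $A-z$, then so does some $F\in\hc(x,c_i)$, and this edge contains $z$ as well. Lemma \ref{lem-two}(i) now gives $c_i\in A$, while $c_i\notin N$. In the same way $B\not\subset N$, and so
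\begin{align}\label{ineq-total}
|N_1|+\ldots+|N_s|\leq x-3.
\end{align}

By symmetry assume that $c_1\notin A$. By Lemma \ref{lem-two}(i), an edge of $\hc(x,c_1)$ has at most one vertex in $A$, and that vertex has to be $z$. So $N_1$ misses $A-z$ as well as a vertex of $B$, whence $|N_1|\leq x-k-1$. This proves the claim if only the first term in \eqref{ineq-sum} is non-zero.

If there are $t\geq2$ non-zero terms, we merge them by $t-1$ applications of Fact \ref{fact-glue} with $r=k-2$. In view of \eqref{ineq-total},
\[
|\hd_x|\leq\binom{x-3-t-(t-1)(k-3)}{k-2}\leq\binom{x-k-2}{k-2}.\qedhere
\]
\end{proof}

Consequently the number of deleted edges is at most
\[
2+\sum_{x=2k+1}^{n}\binom{x-k-2}{k-2}=\binom{n-k-1}{k-1}+1.
\]
Order the remaining edges as follows. The edges outside $\hc$ come first. They are followed by the edges of $\hc$ in decreasing order of level, with ties broken arbitrarily. The next claim completes the proof of the lemma.

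\begin{claim}
Every remaining edge $F$ has a $(k-2)$-subset contained in no later edge.
\end{claim}

\begin{proof}
If $F\notin\hc$, take a unique $(k-2)$-subset. Now let $F\in\hc$ have center $c$ and level $x$. We shall choose a vertex $p\in F^*$ and take the subset $F^*-p$. Suppose that a later edge $E$ contains $F^*-p$. Then $E\in\hc$, its level is at most $x$, and $c(E)=c$ by Lemma \ref{lem-two}(ii), as $k-2\geq2$. It suffices to show that $p\in E$, for this gives the contradiction $E=F$.

{\bf Case 1.} $x>2k$.

Choose $p=p(x,c)$, which lies in $F^*-x$ because $F$ was not deleted. Then $x\in E^*$, so $E\in\hc(x,c)$. Since $E$ was not deleted either, $p\in E$.

{\bf Case 2.} $x\leq2k$.

By symmetry assume that $c\notin A$. Lemma \ref{lem-two}(i) gives $|F\cap A|\leq1$. Hence $|F^*\cap B|\geq k-2\geq2$, and the same lemma gives $c\in B$. Thus $F$ and $E$ are subsets of $A\cup B$ different from $B$, so both meet $A$. Choose $p$ to be the only vertex of $F\cap A$. The edges $A,F,E$ are pairwise intersecting, and their common vertex must be $p$.
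\end{proof}

\section{Proof of Theorem \ref{thm-tri}}

This proof keeps the outline of \cite[Section 5]{FW}. We first find a vertex avoided by few edges, using the families $\hl_x$ of \cite{F81,MV}, and then compare two edges that avoid it. The main saving comes from Claims \ref{claim-R} and \ref{claim-W}. They replace the two matching arguments of \cite{FW}, along with the appeals to the Mubayi--Verstra\"ete theorem and most of the estimates.

In this section $\hf$ is triangle-free, $k\geq7$ and $n\geq12k^2$. Put
\[
\delta=\frac{k^2}{n}\leq\frac1{12},\qquad P=\binom{n-2}{k-2},\qquad Q=\binom{n-k-1}{k-1}.
\]
At most $i\binom{m-1}{r-1}$ of the $r$-subsets of an $m$-set meet a given $i$-subset, so
\begin{align}\label{ineq-union}
\binom{m-i}{r}\geq\Bigl(1-\frac{ir}{m}\Bigr)\binom mr.
\end{align}
The following fact is immediate from the definition of a triangle-free family.

\begin{fact}\label{fact-tri}
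If $B\in\hf(\bar y)$, then any two members of $\hf(y)$ that meet $B$ have a common vertex in $B$.
\end{fact}

\begin{lem}\label{lem-few}
If $|\hf|\geq Q$, then $|\hf(\bar y)|\leq\binom{n-4}{k-3}$ for some vertex $y$.
\end{lem}

\begin{proof}
Let $\hl_x$ consist of the members of $\hf(x)$ that are not unique. Put $\eta=k(k+1)/n$, so that $\eta\leq\frac87\delta\leq\frac2{21}$. There are at most $\binom n{k-1}$ unique $(k-1)$-sets. Thus by \eqref{ineq-union},
\[
\sum_{x\in[n]}|\hl_x|\geq kQ-\binom n{k-1}\geq(k-1)(1-\eta)\binom n{k-1}=n(1-\eta)\binom{n-1}{k-2}.
\]
Fix $x$ with $|\hl_x|\geq(1-\eta)\binom{n-1}{k-2}$. Each $K\in\hl_x$ lies in an edge that avoids $x$, so Fact \ref{fact-tri} shows that
\begin{align}\label{eq-trans}
\text{any two members of $\hf(x)$ that meet the same $K\in\hl_x$ intersect.}
\end{align}
Hence $\hl_x$ splits into intersecting families $\hk_1,\hk_2,\ldots$ on pairwise disjoint vertex sets. Let these sets have sizes $v_i=a_i(n-1)$, where $a_1\geq a_2\geq\ldots$ and $\sum a_i\leq1$. We have
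\[
|\hk_i|\leq\binom{v_i}{k-2}\leq a_i^2\binom{n-1}{k-2}.
\]
Here the first inequality follows from Theorem \ref{thm-ekr} if $v_i\geq2k-2$, and from $\binom{v_i}{k-1}\leq\binom{v_i}{k-2}$ otherwise. It follows that $1-\eta\leq\sum a_i^2\leq a_1$, whence $\sum_{i\geq2}a_i^2\leq\eta^2$. So $\hk=\hk_1$ satisfies
\begin{align}\label{ineq-K}
|\hk|\geq(1-\eta-\eta^2)\binom{n-1}{k-2}>\Bigl(1-\frac43\delta\Bigr)P\geq\frac89P.
\end{align}
By Theorem \ref{thm-hm} and \eqref{ineq-union}, a non-trivial intersecting $(k-1)$-graph on $n-1$ vertices has at most $P-\binom{n-k-1}{k-2}+1\leq\delta P+1$ edges. Therefore all members of $\hk$ share a vertex $y$.

Let $W$ be the set of vertices other than $y$ that lie in more than $(k-1)\binom{n-4}{k-4}$ members of $\hk$, and let $R=[n]\setminus(W+y)$.

\begin{claim}\label{claim-R}
$|R|\leq3k$.
\end{claim}

\begin{proof}
Otherwise fix $3k$ vertices of $R-x$. Consider the $(k-1)$-subsets of $[n]-x$ that contain $y$ and exactly one of these vertices. By \eqref{ineq-union} their number is
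\[
3k\binom{n-2-3k}{k-3}\geq3k(1-3\delta)\binom{n-3}{k-3}.
\]
At most $3k(k-1)\binom{n-4}{k-4}\leq3k\delta\binom{n-3}{k-3}$ of them are in $\hk$. Thus
\[
P-|\hk|\geq3k(1-4\delta)\binom{n-3}{k-3}\geq\frac{2k(k-2)}{n-2}P\geq\frac{10}7\delta P,
\]
contrary to \eqref{ineq-K}.
\end{proof}

\begin{claim}\label{claim-W}
Every $B\in\hf(\bar y)$ has at most one vertex in $W$.
\end{claim}

\begin{proof}
Let $w\in B\cap W$. If $x\in B$, then $B-x$ meets a member of $\hk$, and so by \eqref{eq-trans} it meets all of them. This gives $|\hk|\leq(k-1)\binom{n-3}{k-3}\leq\delta P$, contrary to \eqref{ineq-K}. Hence $x\notin B$.

At most $(k-1)\binom{n-4}{k-4}$ members of $\hk$ contain both $w$ and another vertex of $B$. So for some $K\in\hk$ the edge $K+x$, which passes through $y$, meets $B$ exactly in $\{w\}$. By Fact \ref{fact-tri} this can happen for only one $w$.
\end{proof}

The two claims give $|\hf(\bar y)|\leq n\binom{3k}{k-1}$. For $k\geq7$ we have
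\[
\binom{3k}{k-1}=\frac{(2k+3)(2k+2)}{(k-1)(k-2)}\binom{3k}{k-3}\leq10\binom{3k}{k-3}.
\]
Since $n/(4k)\geq3k$, we also have
\[
\binom{n-4}{k-3}\Big/\binom{3k}{k-3}\geq\Bigl(\frac{n-4}{3k}\Bigr)^{k-3}\geq\Bigl(\frac n{4k}\Bigr)^4\geq\frac{n}{4k}(3k)^3>10n.
\]
The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-tri}]
Suppose that $|\hf|>P+Q+1$, and take $y$ from Lemma \ref{lem-few}. By non-triviality $\hf(\bar y)\neq\emptyset$. For any $B\in\hf(\bar y)$, at most $Q$ members of $\hf(y)$ avoid $B$. By Fact \ref{fact-tri} and Theorem \ref{thm-ekr}, at most $P$ of them meet $B$. Hence $|\hf(\bar y)|\geq2$, and by Lemma \ref{lem-few} each of these two counts falls short of its bound by less than $\binom{n-4}{k-3}$.

Choose distinct $B,B'\in\hf(\bar y)$ and vertices $z\in B\setminus B'$, $w\in B'\setminus B$. The number of $(k-1)$-subsets of $[n]-y$ that meet $B\cup B'$ exactly in $\{w\}$ is at least
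\[
\binom{n-2k-1}{k-2}\geq(1-2\delta)\binom{n-3}{k-2}>\binom{n-4}{k-3}.
\]
All of these sets avoid $B$, so one of them is in $\hf(y)$. By Fact \ref{fact-tri}, every member of $\hf(y)$ that meets $B'$ contains $w$. By symmetry, every member that meets $B$ contains $z$.

Now fix $u\in B'-w$. Among the $P$ sets of size $k-1$ in $[n]-y$ that contain $z$, exactly $\binom{n-4}{k-3}$ contain $u$ but not $w$, and none of these is in $\hf(y)$. So at most $P-\binom{n-4}{k-3}$ members of $\hf(y)$ meet $B$, a contradiction.
\end{proof}

\section{Concluding remarks}

Our proof of Theorem \ref{thm-main} does not cover $k=3$, where Lemma \ref{lem-center} fails. Indeed, the rows and columns of a $3\times3$ grid form a Helly family in which every vertex has degree two and no two edges share two vertices.

The method of Section 3 does not carry over directly to triangle-free families either, since $\binom{[k+1]}{k}$ is triangle-free and violates Lemma \ref{lem-two}(i) for every choice of centers. Frankl and Wang \cite{FW} conjecture that \eqref{ineq-main} holds for non-trivial triangle-free families whenever $n\geq3k-3\geq6$. We have not settled this conjecture.

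\end{document}
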